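\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\UslN}{U_q(\mathrm{sl}_N)}
\newcommand{\cR}{\check{R}}
\newcommand{\V}[1]{V^{\otimes #1}}
\newcommand{\Vn}{V^{\otimes n}}
\newcommand{\tb}{\tilde\beta}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Ribbon twist and the Lin-Zheng formula]
{On the ribbon twist and the Lin-Zheng formula \\
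for the colored HOMFLY polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Lin and Zheng expresses the colored HOMFLY polynomial of
any link through Hecke algebra characters and Schur polynomials. Its
proof rests on quantum Schur-Weyl duality, the character formula for
irreducible $U_q(\mathrm{sl}_N)$-modules and the Aiston-Morton formula
for the framing factor. We give a short proof which assumes none of the
three and is valid whenever $q$ is not a root of unity. The main point
is that the ribbon twist is a scalar on the image of a minimal
projection, and that this forces the image to be irreducible. The
formula for torus links is obtained from the same material.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{Jones}, Jones obtained the HOMFLY polynomial of a closed braid
from Ocneanu's trace on the Hecke algebra. This trace is a combination
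of irreducible characters whose weights are specialized Schur
functions, and Jones used the expansion to compute the polynomial of
every torus knot.

The colored HOMFLY polynomial arises when the components of a link
carry arbitrary irreducible modules $V_\lambda$ of the quantum group
$\UslN$. Lin and Zheng showed that it has an expansion of the same
kind. This is the main result of their paper \cite[Theorem 4.3]{LZ},
and it led them to a closed formula for torus links
\cite[Theorem 5.1]{LZ}.

Their method, for which see also Wenzl \cite{Wen2}, is to cable the
braid and insert minimal projections $p_\lambda$ of the Hecke algebra.
That step is formal. The substance lies in three theorems which
\cite{LZ} quotes. Here $V$ is the fundamental module and
$\lambda\vdash n$.
\begin{enumerate}
\item[(i)] $p_\lambda\Vn\cong V_\lambda$. This is quantum Schur-Weyl
duality \cite{Jim}.
\item[(ii)] The character of $V_\lambda$ is the Schur polynomial
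$s_\lambda$. This is the quantum Weyl character formula
\cite{Lus}\cite{Ros}\cite{Jan}.
\item[(iii)] The ribbon twist acts on $V_\lambda$ by an explicit power
of $q$. This is taken from the skein calculus of Young symmetrizers of
Aiston and Morton \cite{AM}. It also follows from the universal
$R$-matrix \cite{Dri}.
\end{enumerate}
The usual approach to (i) starts from complete reducibility and (ii);
see \cite{DGM} for a recent account. There is also a skein theoretic
development of the subject \cite{AM}\cite{Luk}\cite{MM}, in which (i)
is still needed to pass from idempotents to the modules $V_\lambda$.

In this paper we prove the Lin-Zheng formula in full generality without
assuming (i), (ii), (iii) or complete reducibility. See Theorem
\ref{thm:inv}. The argument runs as follows. The twist of $\Vn$ comes
from the Hecke algebra, so it is a scalar on $p_\lambda\Vn$ because
$p_\lambda$ is minimal. Its value on any composition factor can be read
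off from the triangular form of the fundamental $R$-matrix, and this
value separates $\lambda$ from all lower dominant weights. Hence there
is only one composition factor. In this way the computation of the
framing factor, which every proof has to contain, also gives (i).
Statement (ii) is then a matter of ranks of idempotents, which can be
counted at $q=1$.

Apart from the definitions of the invariant and of $V_\lambda$, we
quote only the seminormal matrices, which define the Hecke characters,
and two classical properties of Schur polynomials. They are stated as
(H), (S1) and (S2) in Section \ref{sec:hecke}. No formula for a minimal
projection is needed. The torus link formula follows with no further
input. See Theorem \ref{thm:torus}.

Several of the ideas are old. Evaluating the twist on a highest weight
vector is standard \cite{Dri}. Separating dominant weights by a Casimir
eigenvalue is a classical device of Lie theory \cite[\S13.4]{Hum}.
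Lemma \ref{lem:ch}, and the idea of proving it by specializing
idempotents, are due to Ram \cite{Ram1}. The cabling step is the one
used in \cite{LZ}. Section \ref{sec:torus} follows the method of Rosso
and Jones \cite{RJ} (see also \cite{Mor}) as applied in \cite{LZ}, with
continuity in place of a rationality argument. Our contribution is the
use of the twist to identify $p_\lambda\Vn$, in Propositions
\ref{prop:irr} and \ref{prop:proj}. We have not seen this elsewhere,
and it is what makes the quoted theorems unnecessary.

\section{Quantum invariants of closed braids}\label{sec:inv}

This section recalls the definition of the invariants, in the
conventions of \cite{LZ}. General references are
\cite{Kassel}\cite{RT}.

Let $N\geq2$ and let $q=e^\hbar$ be a complex number which is not a
root of unity. We put $q^a=e^{a\hbar}$ and
$[a]=(q^a-q^{-a})/(q-q^{-1})$. A {\em module} is a finite dimensional
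$\UslN$-module of type $1$, and $\Tr$ is the ordinary trace. Modules
form a ribbon category, of which we use the following data.

1. The {\em braiding} $\cR_{X,Y}:X\otimes Y\to Y\otimes X$ is an
isomorphism, natural in $X$ and $Y$, with
\begin{equation}\label{eqn:hex}
\begin{split}
 \cR_{U\otimes X,Y}&=(\cR_{U,Y}\otimes\id_X)(\id_U\otimes\cR_{X,Y}),\\
 \cR_{U,X\otimes Y}&=(\id_X\otimes\cR_{U,Y})(\cR_{U,X}\otimes\id_Y).
\end{split}
\end{equation}

2. A group-like element $K_{2\rho}$ defines the {\em quantum trace}
$\tr_Xf=\Tr(fK_{2\rho})$ of an endomorphism $f$ of $X$.

3. The {\em twist} $\theta_X$ is a natural automorphism of $X$ with
\begin{equation}\label{eqn:ribbon}
 \theta_{X\otimes Y}=\cR_{Y,X}\cR_{X,Y}(\theta_X\otimes\theta_Y).
\end{equation}
It is the quantum trace of $\cR_{X,X}$ over the second factor. That is,
for a basis $\{b_j\}$ of $X$ with dual basis $\{b_j^*\}$,
\begin{equation}\label{eqn:theta}
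 \theta_X(u)=\sum_j(\id_X\otimes b_j^*)\,
 \cR_{X,X}(u\otimes K_{2\rho}b_j).
\end{equation}

Let the oriented link $\CL$, with components $\CL_1,\dots,\CL_l$, be
the closure of $\beta\in B_m$. Label the components by irreducible
modules $V_1,\dots,V_l$, and let $X_1,\dots,X_m$ be the resulting
labels of the strands. Replacing positive crossings by braidings and
negative ones by inverse braidings gives an automorphism
$h_{X_1,\dots,X_m}(\beta)$ of $X_1\otimes\cdots\otimes X_m$. The
invariant is
\begin{equation}\label{eqn:defn}
 I_{\CL;V_1,\dots,V_l}
 =\prod_{i=1}^l\theta_{V_i}^{-w(\CL_i)}\cdot
 \tr_{X_1\otimes\cdots\otimes X_m}h_{X_1,\dots,X_m}(\beta),
\end{equation}
where $w$ denotes the writhe and each $\theta_{V_i}$ is a scalar by
Schur's lemma. The invariant is $0$ if some label is the zero module.

Put $\delta_m=\sigma_1\cdots\sigma_{m-1}$. The full twist
$\Delta_m^2=\delta_m^m$ equals
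$(\sigma_{m-1}\cdots\sigma_1)\,\delta_m\,\Delta_{m-1}^2$, so
(\ref{eqn:hex}) and (\ref{eqn:ribbon}) give, by induction on $m$,
\begin{equation}\label{eqn:full}
 \theta_{X_1\otimes\cdots\otimes X_m}
 =h_{X_1,\dots,X_m}(\Delta_m^2)\,
 (\theta_{X_1}\otimes\cdots\otimes\theta_{X_m}).
\end{equation}

The fundamental module $V$ has a basis $v_1,\dots,v_N$ in which
$K_{2\rho}v_i=q^{N+1-2i}v_i$ and $\cR_{V,V}=q^{-1/N}R$, where
\begin{equation}\label{eqn:R}
 R(v_i\otimes v_j)=
 \begin{cases}
  q\,v_j\otimes v_i, & i=j,\\
  v_j\otimes v_i, & i<j,\\
  v_j\otimes v_i+(q-q^{-1})\,v_i\otimes v_j, & i>j.
 \end{cases}
\end{equation}

For nonnegative integers $\mu=(\mu_1,\dots,\mu_N)$ with sum $n$, let
$M^\mu\subset\Vn$ be the span of the basis tensors having $\mu_i$
factors $v_i$ for each $i$. The generator $K_i$ of $\UslN$ acts on
$M^\mu$ by $q^{\mu_i-\mu_{i+1}}$. The generator $E_i$ raises $\mu_i$
and lowers $\mu_{i+1}$ by one, and $F_i$ does the opposite. As $q$ is
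not a root of unity, the $M^\mu$ are the joint eigenspaces of the
$K_i$. So every subquotient $X$ of $\Vn$ inherits a weight
decomposition $X=\bigoplus_\mu X_\mu$.

Order the weights lexicographically, and call the largest weight $\mu$
of $X\neq0$ its {\em top weight}. A nonzero $u\in X_\mu$ is killed by
all $E_i$. If $a\geq0$ is maximal with $F_i^au\neq0$, then
\begin{equation*}
 0=E_iF_i^{a+1}u=[a+1]\,[\mu_i-\mu_{i+1}-a]\,F_i^au,
\end{equation*}
so $\mu_i-\mu_{i+1}=a$. Thus a top weight is always a partition.

For a partition $\lambda$ of length $\ell(\lambda)\leq N$, the module
$V_\lambda$ is by definition the irreducible module with a highest
weight vector on which $K_i$ acts by $q^{\lambda_i-\lambda_{i+1}}$. For
$\ell(\lambda)>N$ one sets $V_\lambda=0$.

\section{Ribbon twist and irreducibility}\label{sec:twist}

In this section we evaluate the twist on a top weight space and turn
the answer into a test for irreducibility. For a partition $\mu$ put
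\begin{equation}
 \kappa_\mu=\sum_i\sum_{j=1}^{\mu_i}2(j-i)=\sum_i\mu_i(\mu_i+1-2i).
\end{equation}

\begin{lem}\label{lem:top}
Let $X$ be a nonzero subquotient of $\Vn$ with top weight $\mu$. Then
$\theta_X$ acts on $X_\mu$ by the scalar $q^{\kappa_\mu+nN-n^2/N}$.
\end{lem}

\begin{proof}
By (\ref{eqn:hex}), $\cR_{\Vn,\Vn}$ is $q^{-n^2/N}$ times a product of
$n^2$ operators $R$, which carry each of the first $n$ strands from
left to right across each of the last $n$. Apply it to basis tensors
$u\in M^\xi$, $b\in M^\eta$ and expand by (\ref{eqn:R}). Taking the
term $v_j\otimes v_i$ at every crossing gives
$q^{\langle\xi,\eta\rangle}b\otimes u$, where
$\langle\xi,\eta\rangle=\sum_i\xi_i\eta_i$. The other term replaces the
index $i$ on one of the first $n$ strands by some $j<i$, and so
strictly raises the total weight of these strands. Hence
\begin{equation*}
 \cR_{\Vn,\Vn}(u\otimes b)
 -q^{\langle\xi,\eta\rangle-n^2/N}\,b\otimes u
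 \ \in\ \Vn\otimes\bigoplus_{\xi'>\xi}M^{\xi'}.
\end{equation*}
By naturality of $\cR$, this relation passes to submodules and to their
quotients. Since $X$ has no weight above $\mu$,
\begin{equation*}
 \cR_{X,X}(u\otimes b)=q^{\langle\mu,\eta\rangle-n^2/N}\,b\otimes u,
 \qquad u\in X_\mu,\ b\in X_\eta.
\end{equation*}
Given $0\neq u\in X_\mu$, use (\ref{eqn:theta}) with a basis of weight
vectors such that $b_1=u$. Only the term $j=1$ survives. It is $u$
times $q$ to the power
\begin{equation*}
 \langle\mu,\mu\rangle-n^2/N+\sum_i(N+1-2i)\mu_i
 =\kappa_\mu+nN-n^2/N. \qedhere
\end{equation*}
\end{proof}

Recall that $\lambda$ {\em dominates} $\mu$ if
$\lambda_1+\cdots+\lambda_i\geq\mu_1+\cdots+\mu_i$ for all $i$. This
implies $\lambda\geq\mu$ in the lexicographic order.

\begin{prop}\label{prop:irr}
Let $X$ be a submodule of $\Vn$ having a weight $\lambda$ of
multiplicity one which dominates all its weights. If $\theta_X$ is a
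scalar, then $X\cong V_\lambda$.
\end{prop}

\begin{proof}
The top weight of $X$ is $\lambda$. Let $Y$ be a composition factor of
$X$, with top weight $\mu$. By naturality $\theta_Y$ is the same scalar
as $\theta_X$. Since $q$ is not a root of unity, Lemma \ref{lem:top}
gives $\kappa_\mu=\kappa_\lambda$.

Put $d_i=\sum_{j\leq i}(\lambda_j-\mu_j)$, so that $d_i\geq0$ and
$d_N=0$. Summation by parts gives
\begin{equation*}
\begin{split}
 0=\kappa_\lambda-\kappa_\mu
 &=\sum_{i=1}^N(\lambda_i-\mu_i)(\lambda_i+\mu_i+1-2i)\\
 &=\sum_{i=1}^{N-1}d_i\,(\lambda_i-\lambda_{i+1}+\mu_i-\mu_{i+1}+2).
\end{split}
\end{equation*}
As $\lambda$ and $\mu$ are partitions, the last bracket is positive. So
all $d_i$ vanish and $\mu=\lambda$. Every composition factor of $X$
therefore contains the weight $\lambda$. Since $\dim X_\lambda=1$,
there is only one factor.
\end{proof}

\section{Hecke algebras and the character expansion}\label{sec:hecke}

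The Hecke algebra $\CH_n(q)$ is the quotient of $\C B_n$ by the
relations $(\sigma_i-q)(\sigma_i+q^{-1})=0$. Write
$h:\C B_n\to\CH_n(q)$ for the quotient map and $g_i=h(\sigma_i)$. The
algebra has a standard basis $\{g_\tau\mid\tau\in\Sigma_n\}$, and
$\CH_n(1)=\C\Sigma_n$.

By (\ref{eqn:R}) we have $(R-q)(R+q^{-1})=0$. So $\CH_n(q)$ acts on
$\Vn$ by module endomorphisms, with $g_i$ acting as $R$ on the factors
$i,i+1$. For $\beta\in B_n$, the element $h(\beta)$ acts as
$q^{w(\beta)/N}h_{V,\dots,V}(\beta)$. The action on the vector space
$\Vn$ makes sense at $q=1$ too, where it permutes the factors. We let
$\hbar$ range over
\begin{equation}
 \Omega=\{0\}\cup(\C\setminus2\pi\sqrt{-1}\,\Q).
\end{equation}
This set is connected, because its complement in $\C$ is countable.

We quote the following facts. For (H) see
\cite{Hoe}\cite{Wen1}\cite{Ram2}, and for (S1), (S2) see
\cite[I.6, I.7]{Mac}. We abbreviate $z=(z_1,\dots,z_N)$.
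\begin{enumerate}
\item[(H)] For $\lambda\vdash n$ there is a matrix representation
$S^\lambda$ of $\CH_n(q)$, the seminormal form, whose entries are
rational functions of $q$ with no pole for $\hbar\in\Omega$. At $q=1$
it is the usual irreducible representation of $\Sigma_n$, with
character $\chi^\lambda$. For every $\hbar\in\Omega$ the map
$\CH_n(q)\to\bigoplus_{\lambda\vdash n}\End S^\lambda$ is an
isomorphism.
\item[(S1)] (Frobenius) If $\tau\in\Sigma_n$ has cycles of lengths
$a_1,a_2,\dots$, then
$\prod_j(z_1^{a_j}+\cdots+z_N^{a_j})
=\sum_{\lambda\vdash n}\chi^\lambda(\tau)\,s_\lambda(z)$.
\item[(S2)] If $\ell(\lambda)>N$ then $s_\lambda(z)=0$. Otherwise
$z^\lambda$ has coefficient $1$ in $s_\lambda(z)$, and $\lambda$
dominates every $\mu$ for which $z^\mu$ occurs.
\end{enumerate}

The character of $S^\lambda$ is denoted by $\zeta^\lambda$. A {\em
minimal projection} $p_\lambda\in\CH_n(q)$ is any idempotent of rank
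one in the summand $\End S^\lambda$. One example is the first diagonal
matrix unit $e_\lambda$. Inverting the isomorphism in (H) shows that
the coordinates of $e_\lambda$ in the basis $\{g_\tau\}$ are rational
in $q$ and continuous on $\Omega$.

Let $Z$ be the operator $v_i\mapsto z_iv_i$. For $x\in\CH_n(q)$ put
\begin{equation}
 \ch(x)=\Tr(xZ^{\otimes n})=\sum_\mu\Tr(x|_{M^\mu})\,z^\mu.
\end{equation}
At $z_i=q^{N+1-2i}$ this is the quantum trace of $x$ on $\Vn$.

\begin{lem}[Ram \cite{Ram1}]\label{lem:ch}
For all $\hbar\in\Omega$ and $x\in\CH_n(q)$,
\begin{equation}
 \ch(x)=\sum_{\lambda\vdash n}\zeta^\lambda(x)\,s_\lambda(z).
\end{equation}
\end{lem}

\begin{proof}
A permutation fixes a basis tensor exactly when the indices are
constant along its cycles. So for $q=1$ the assertion is (S1). In
general both sides vanish on commutators, and by (H) it suffices to
show that $\ch(e_\lambda)=s_\lambda(z)$. The coefficients of
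$\ch(e_\lambda)$ are traces of idempotents, hence integers, and they
are continuous on $\Omega$. They therefore equal their values at $q=1$.
\end{proof}

\begin{prop}\label{prop:proj}
For every $\lambda\vdash n$ and every minimal projection $p_\lambda$,
\begin{equation}
 p_\lambda\Vn\cong V_\lambda,\qquad
 \theta_{V_\lambda}=q^{\kappa_\lambda+nN-n^2/N}\id_{V_\lambda}.
\end{equation}
\end{prop}

\begin{proof}
Let $X=p_\lambda\Vn$. By Lemma \ref{lem:ch},
$\sum_\mu\dim X_\mu\cdot z^\mu=s_\lambda(z)$. If $\ell(\lambda)>N$,
then $X=0=V_\lambda$. Otherwise, by (S2), the weight $\lambda$ has
multiplicity one in $X$ and dominates all weights of $X$.

Since $\theta_V$ is a scalar, (\ref{eqn:full}) shows that
$\theta_{\Vn}$ is the action of some $y\in\CH_n(q)$. By naturality
$\theta_X$ is its restriction to $X$, and so is given by
$p_\lambda yp_\lambda$. As $p_\lambda$ has rank one, this element lies
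in $\C p_\lambda$. Thus $\theta_X$ is a scalar. Proposition
\ref{prop:irr} gives $X\cong V_\lambda$, and Lemma \ref{lem:top} gives
the value of the scalar.
\end{proof}

We arrive at the formula of Lin and Zheng.

\begin{thm}\label{thm:inv}
Let the oriented link $\CL=\CL_1\cup\cdots\cup\CL_l$ be the closure of
$\beta\in B_m$, with the $j$-th strand lying on $\CL_{i_j}$. Choose
partitions $\lambda^i\vdash n_i$ and minimal projections
$p_{\lambda^i}$ for $i=1,\dots,l$. Put $n=n_{i_1}+\cdots+n_{i_m}$, let
$\tb\in B_n$ be the cable of $\beta$ with $n_{i_j}$ parallel strands in
place of the $j$-th, and set
\begin{equation*}
 P=p_{\lambda^{i_1}}\otimes\cdots\otimes p_{\lambda^{i_m}},\qquad
 x=h(\tb)\,P\in\CH_n(q).
\end{equation*}
Then
\begin{equation}\label{eqn:inv}
\begin{split}
 I_{\CL;V_{\lambda^1},\dots,V_{\lambda^l}}
 ={}&q^{-\sum_{i=1}^l(\kappa_{\lambda^i}+n_iN-n_i^2/N)\,w(\CL_i)
 -w(\tb)/N}\\
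 &\cdot\sum_{\lambda\vdash n}\zeta^\lambda(x)\,
 s_\lambda\big(q^{N-1},q^{N-3},\dots,q^{-(N-1)}\big).
\end{split}
\end{equation}
\end{thm}

\begin{proof}
Put $T_j=\V{n_{i_j}}$ and $X_j=p_{\lambda^{i_j}}T_j$. Applying
(\ref{eqn:hex}) at each crossing, we get
$h_{V,\dots,V}(\tb)=h_{T_1,\dots,T_m}(\beta)$. Strands on the same
component carry the same projection, so by naturality of $\cR$ this
operator commutes with $P$. By naturality for the inclusions
$X_j\subset T_j$, it restricts to $h_{X_1,\dots,X_m}(\beta)$ on the
image $X_1\otimes\cdots\otimes X_m$ of $P$. Hence, as operators on
$\Vn$,
\begin{equation}\label{eqn:cable}
 x=q^{w(\tb)/N}\,h_{X_1,\dots,X_m}(\beta)\oplus0_{\Ker P}.
\end{equation}
Take quantum traces. By Lemma \ref{lem:ch} the left side gives the sum
in (\ref{eqn:inv}). By Proposition \ref{prop:proj} we have
$X_j\cong V_{\lambda^{i_j}}$ and
$\theta_{V_{\lambda^i}}=q^{\kappa_{\lambda^i}+n_iN-n_i^2/N}$.
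Substituting in (\ref{eqn:defn}) gives (\ref{eqn:inv}). If some
$\ell(\lambda^i)>N$, then $x$ acts as zero and both sides vanish.
\end{proof}

\begin{rem}
Statements (i), (ii) and (iii) of the introduction are all contained in
Lemma \ref{lem:ch} and Proposition \ref{prop:proj}. Writing
$1\in\CH_n(q)$ as the sum of all diagonal matrix units also gives the
decomposition $\Vn\cong\bigoplus_\lambda\dim S^\lambda\cdot V_\lambda$,
from which the proof in \cite{LZ} starts.
\end{rem}

Counting the crossings of the cable gives
\begin{equation}
 w(\tb)=\sum_in_i^2\,w(\CL_i)+2\sum_{i<j}n_in_j\lk(\CL_i,\CL_j).
\end{equation}
The {\em colored HOMFLY polynomial}
$W_{\CL;\lambda^1,\dots,\lambda^l}(t,\nu)$ is the rational function of
$t^{1/2}$ and $\nu^{1/2}$ which takes the value
\begin{equation*}
 q^{2\sum_{i<j}n_in_j\lk(\CL_i,\CL_j)/N}\,
 I_{\CL;V_{\lambda^1},\dots,V_{\lambda^l}}
\end{equation*}
at $t^{1/2}=q^{-1}$, $\nu^{1/2}=q^{-N}$ for all $N$. Let
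$s^*_\lambda(t,\nu)$ be obtained from $s_\lambda$ by sending the $j$-th
power sum to $(\nu^{j/2}-\nu^{-j/2})/(t^{j/2}-t^{-j/2})$. Under the
same substitution it becomes $s_\lambda(q^{N-1},\dots,q^{-(N-1)})$. If
the projections are chosen rational in $q$, for instance
$p_\lambda=e_\lambda$, the theorem takes the following form.

\begin{cor}\label{cor:inv}
With $x$ as in Theorem \ref{thm:inv},
\begin{equation}
\begin{split}
 W_{\CL;\lambda^1,\dots,\lambda^l}(t,\nu)
 ={}&t^{\sum_i\kappa_{\lambda^i}w(\CL_i)/2}\,
 \nu^{\sum_in_iw(\CL_i)/2}\\
 &\cdot\sum_{\lambda\vdash n}\zeta^\lambda(x)\big|_{q=t^{-1/2}}\,
 s^*_\lambda(t,\nu).
\end{split}
\end{equation}
\end{cor}

\section{Application to torus links}\label{sec:torus}

Let $r,l\geq1$ and let $k$ be an integer prime to $r$. The torus link
$T(rl,kl)$ is the closure of $\beta=\delta_{rl}^{kl}$. Its component
$\CL_i$ consists of the strands whose number is congruent to $i$ modulo
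$l$.

\begin{thm}\label{thm:torus}
Let $\CL=T(rl,kl)$, let $\lambda^i\vdash n_i$ for $i=1,\dots,l$, and
put $n=n_1+\cdots+n_l$. Define integers $c^\lambda$ by
\begin{equation}
 \prod_{i=1}^ls_{\lambda^i}(z_1^r,z_2^r,\dots)
 =\sum_{\lambda\vdash rn}c^\lambda\,s_\lambda(z_1,z_2,\dots).
\end{equation}
Then
\begin{equation}
 W_{\CL;\lambda^1,\dots,\lambda^l}(t,\nu)
 =t^{kr\sum_i\kappa_{\lambda^i}/2}\,\nu^{k(r-1)n/2}
 \sum_{\lambda\vdash rn}c^\lambda\,t^{-k\kappa_\lambda/2r}\,
 s^*_\lambda(t,\nu).
\end{equation}
\end{thm}

Put $p=e_{\lambda^1}\otimes\cdots\otimes e_{\lambda^l}$,
$P=p^{\otimes r}$ and $x=h(\tb)P\in\CH_{rn}(q)$. By Corollary
\ref{cor:inv}, we have to find the characters of $x$.

\begin{lem}\label{lem:torus}
For $\lambda\vdash rn$ we have
$\zeta^\lambda(x)=c^\lambda q^{a_\lambda}$, where
$a_\lambda=k\kappa_\lambda/r-k\sum_i\kappa_{\lambda^i}$.
\end{lem}

\begin{proof}
The statement does not involve $N$, so we take $N\geq rn$ and put
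$T=\V{rn}$. First let $\hbar\neq0$. Since $\beta^r=\Delta_{rl}^{2k}$,
equations (\ref{eqn:cable}) and (\ref{eqn:full}) give, on $T$,
\begin{equation}\label{eqn:power}
 x^r=q^{r\,w(\tb)/N}\prod_{i=1}^l\theta_{V_{\lambda^i}}^{-kr}\cdot
 \theta_T^k\,P.
\end{equation}
Any two strands of a full twist cross twice, so
$r\,w(\tb)=k\big((rn)^2-r\sum_in_i^2\big)$. By Proposition
\ref{prop:proj}, the $S^\lambda$-isotypic part of $T$ is a nonzero sum
of copies of $V_\lambda$, so $\theta_T$ acts on it by
$q^{\kappa_\lambda+rnN-(rn)^2/N}$. When this and the values of
$\theta_{V_{\lambda^i}}$ are inserted in (\ref{eqn:power}), all terms
involving $N$ cancel. We are left with $x^r=q^{ra_\lambda}P$ on
$S^\lambda$.

Thus every eigenvalue of $q^{-a_\lambda}x$ on $S^\lambda$ is zero or an
$r$-th root of unity. The continuous function
$q^{-a_\lambda}\zeta^\lambda(x)$ therefore takes finitely many values
on $\Omega$, and so is constant.

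It remains to evaluate it at $\hbar=0$. There $h(\tb)$ acts on
$T=(\Vn)^{\otimes r}$ as a permutation $\tau$ of the $r$ factors. It is
an $r$-cycle because $k$ is prime to $r$. Put $A=pZ^{\otimes n}$, so
that $A^r=p\,(Z^r)^{\otimes n}$. Using Lemma \ref{lem:ch} at both ends,
\begin{equation*}
 \sum_{\lambda\vdash rn}\zeta^\lambda(x)\,s_\lambda(z)
 =\Tr(\tau A^{\otimes r})=\Tr(A^r)
 =\prod_{i=1}^ls_{\lambda^i}(z_1^r,\dots,z_N^r).
\end{equation*}
Since $N\geq rn$, the $s_\lambda(z)$ are linearly independent by (S2).
Hence the constant is $c^\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
In $\delta_{rl}^l$, one strand of each component is carried across all
the other strands, of which $r-1$ lie on the same component. Hence
$w(\CL_i)=k(r-1)$. Insert this and Lemma \ref{lem:torus} in Corollary
\ref{cor:inv}. The exponent of $\nu$ is $k(r-1)n/2$, and the exponent
of $t$ in the term indexed by $\lambda$ is
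\begin{equation*}
 \frac{k(r-1)}2\sum_i\kappa_{\lambda^i}-\frac{a_\lambda}2
 =\frac{kr}2\sum_i\kappa_{\lambda^i}-\frac{k\kappa_\lambda}{2r}.
 \qedhere
\end{equation*}
\end{proof}

\begin{exam}
Take the knot $T(2,k)$, $k$ odd, with the color $(1)$. We have
$\sum_jz_j^2=s_{(2)}-s_{(1,1)}$ and $\kappa_{(2)}=-\kappa_{(1,1)}=2$,
so
\begin{equation}
 W_{(1)}=\nu^{k/2}\big(t^{-k/2}s^*_{(2)}-t^{k/2}s^*_{(1,1)}\big).
\end{equation}
For $k=1$ and $N=2$ this is $q^{-2}(q[3]-q^{-1})=[2]$, the value of the
unknot.
\end{exam}

\end{document}
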